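# Seriation with errors: a (3+ε)-approximation for the nearest Robinsonian matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robinsonian matrices model exact seriation and can be recognized efficiently. For data with errors one wants a nearest Robinsonian matrix in the maximum norm. This problem is NP-hard, and the best known approximation factor has been 16 since 2009. We reduce the factor to $3+\varepsilon$ for every $\varepsilon>0$, and show that every factor below 2 is NP-hard. We also give a simple $O(n^3)$ algorithm with factor 5 that returns a combinatorial certificate of its own quality.

## 1. Introduction

Let $V$ be a set of $n\ge2$ objects. A *dissimilarity* $d$ assigns a number $d(x,y)=d(y,x)\ge0$ to each pair of distinct objects. In a linear order on $V$, the pair $\{u,v\}$ is *nested* in $\{x,y\}$ if $x\le u<v\le y$.

A dissimilarity $R$ is *Robinson* for an order if $R(u,v)\le R(x,y)$ whenever $\{u,v\}$ is nested in $\{x,y\}$. It is *Robinsonian* if it is Robinson for some order. We study the fitting problem

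$$\operatorname{OPT}(d)=\min\{\|d-R\|_\infty : R\text{ is Robinsonian}\}.$$

The version for similarity matrices is equivalent, by subtracting all entries from a constant. Inputs to algorithms are rational.

### Previous results

The case $\operatorname{OPT}(d)=0$ is well understood. Préa and Fortin [11] recognize it in $O(n^2)$ time. Laurent and Seminaroti [8] do so by repeated Similarity-First Search. Laurent, Seminaroti and Tanigawa [9] characterize it by the absence of weighted asteroidal triples.

Measured data are rarely exactly Robinsonian, and one motivation for recognition given in [8] is its use in approximation algorithms. Chepoi, Fichet and Seston [3] proved that the fitting problem is NP-hard. Chepoi and Seston [4] gave a polynomial algorithm with factor **16**. To my knowledge this factor has not been improved, and no inapproximability factor above $3/2$ has been stated.

For comparison, maximum-norm fitting has a 3-approximation for tree metrics [1] and a 2-approximation for line metrics [7]. It is shown in [4] that the natural analogue of those algorithms gives no constant factor for Robinsonian matrices.

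### New results

**Theorem 1.** *Given $d$ and $0<\varepsilon\le1$, one can compute an order and a dissimilarity $R$ that is Robinson for it, with*
$$\|d-R\|_\infty\le(3+\varepsilon)\operatorname{OPT}(d).$$
*The algorithm is deterministic. Its running time is $2^{O(1/\varepsilon)}$ times a fixed polynomial in the input size. In particular, factor $3+1/\log_2 n$ is achievable in polynomial time.*

The second result identifies an obstruction that measures $\operatorname{OPT}(d)$ up to a constant. For distinct $x,y,z$, a *move* replaces the ordered pair $(x,z)$ by $(y,z)$, or $(z,x)$ by $(z,y)$. Its *margin* is
$$\max\{d(x,z),d(y,z)\}-d(x,y).$$
An *inversion* is a sequence of moves taking some pair $(a,b)$ to $(b,a)$. Its margin is the least margin of its moves. Let $\mu(d)$ be the largest margin of an inversion, or $0$ if no inversion has positive margin.

**Theorem 2.** *Every dissimilarity satisfies*
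$$\tfrac12\mu(d)\le\operatorname{OPT}(d)\le\tfrac52\mu(d).$$
*In $O(n^3)$ arithmetic operations one can compute $\mu(d)$, an inversion attaining it if it is positive, and a Robinsonian $R$ with $\|d-R\|_\infty\le\frac52\mu(d)$.*

**Theorem 3.** *For every $c<2$, approximating the fitting problem within factor $c$ is NP-hard, even for metrics with values in $\{2,3,4\}$.*

Thus, unless P = NP, the approximation threshold lies between 2 and 3. I do not determine its exact value.

### Method

Theorem 2 is proved by running quicksort on a suitable tournament.

For Theorem 1, we attach two precedence constraints to each potential large violation of the Robinson inequalities. Either constraint prevents the violation, and an optimal order satisfies exactly one of them. We choose between them by dynamic programming on the single-linkage tree. The main point, Lemma 11, is that only polynomially many patterns of choices can matter at each cluster. This holds even though optimal orders may interleave the clusters.

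Several ingredients come from earlier work. Moves are a quantitative form of the paths avoiding a vertex in [8], and their equivalence classes are analogous to Gallai's implication classes [5]. Quicksort on tournaments was used for ranking problems in [2]. Strong components of a precedence digraph also serve as the units of recursion in [4].

## 2. Violations and ties

For an order $\pi$, define
$$\operatorname{viol}(\pi)=\max\{d(u,v)-d(x,y): x\le u<v\le y\text{ in }\pi\}.$$
This is nonnegative. Put $\delta^*=\min_\pi\operatorname{viol}(\pi)$. The following fact is from [4].

**Lemma 4.** *The least error of a dissimilarity that is Robinson for $\pi$ is $\operatorname{viol}(\pi)/2$, and an optimal one can be computed in $O(n^2)$ operations. Hence $\operatorname{OPT}(d)=\delta^*/2$.*

*Proof.* If $R$ is Robinson for $\pi$, then nested pairs satisfy $d(u,v)-d(x,y)\le2\|d-R\|_\infty$.

Conversely, let $M(x,y)$ be the maximum of $d$ over the pairs nested in $\{x,y\}$. Then $M$ is Robinson for $\pi$ and $d\le M\le d+\operatorname{viol}(\pi)$. Take $R=\max\{M-\operatorname{viol}(\pi)/2,\,0\}$. The entries of $M$ can be computed in constant time each, in order of increasing interval length. ∎

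It therefore suffices to find an order of small violation.

Fix a *tolerance* $\delta\ge0$. Two ordered pairs of distinct objects are *tied*, written $\sim$, if a possibly empty sequence of moves of margin greater than $\delta$ joins them. This is an equivalence relation, and it is preserved by reversing both pairs. Its generating rule is, for distinct $x,y,z$,

$$d(x,z)>d(x,y)+\delta\quad\Longrightarrow\quad (x,z)\sim(y,z)\ \text{ and }\ (z,x)\sim(z,y).\tag{1}$$

Say that $(a,b)$ *holds* in an order if $a<b$.

**Lemma 5.** *If $\operatorname{viol}(\pi)\le\delta$, then two tied pairs either both hold in $\pi$ or both fail.*

*Proof.* Under the hypothesis of (1), $z$ cannot lie between $x$ and $y$, since $\{x,z\}$ would then be nested in $\{x,y\}$. ∎

## 3. A cubic algorithm: proof of Theorem 2

Write $\mu=\mu(d)$. By Lemma 5, no pair is tied to its reverse at tolerance $\delta^*$. Hence $\mu\le\delta^*$, which is the lower bound.

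### The algorithm

At tolerance $\mu$, no pair is tied to its reverse either. From each two mutually reverse classes choose one arbitrarily. The chosen pairs form a tournament, whose arcs we write $a\to b$.

Run quicksort on this tournament. That is, choose any pivot $w$, recursively order $\{z:z\to w\}$, place $w$ next, and then recursively order $\{z:w\to z\}$. Call the result $\sigma$. By Lemma 4, it suffices to show that $\operatorname{viol}(\sigma)\le5\mu$.

### The error bound

The tournament satisfies

$$a\to b\to c\quad\Longrightarrow\quad d(a,b),\ d(b,c)\le d(a,c)+\mu.\tag{2}$$

Indeed, $d(a,b)>d(a,c)+\mu$ would tie $(a,b)$ to $(c,b)$ and force $c\to b$. The other inequality is symmetric. Note that (2) does not depend on the direction of the arc between $a$ and $c$.

Every interval of $\sigma$ contains an element $w$ such that $z\to w$ for all earlier elements $z$ of the interval, and $w\to z$ for all later ones. To see this, take the pivot of the smallest recursive call containing the interval. In particular, if $a\le b$ in $\sigma$, there is a directed path from $a$ to $b$ inside $[a,b]$ with at most two arcs.

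Let $x\le u<v\le y$ in $\sigma$. Put $\Delta=d(x,y)$, and let $w$ be such a pivot for $[x,y]$. Consider any directed path $x=a_0\to a_1\to\cdots$ inside $[x,w)$. We have $d(x,w)\le\Delta+\mu$, because $w=y$ or $x\to w\to y$. Applying (2) to $a_{i-1}\to a_i\to w$ gives

$$d(a_i,w)\le\Delta+(i+1)\mu.\tag{3}$$

Symmetrically, any directed path $\cdots\to b_1\to b_0=y$ inside $(w,y]$ satisfies

$$d(w,b_j)\le\Delta+(j+1)\mu.\tag{4}$$

*Case 1: $v\le w$.* By (3), $d(z,w)\le\Delta+3\mu$ for all $z\in[x,w)$. This suffices if $v=w$. Otherwise $u\to v\to w$ or $v\to u\to w$, and (2) gives $d(u,v)\le\Delta+4\mu$. The case $w\le u$ is symmetric.

*Case 2: $u<w<v$.* Choose a path $(a_i)$ from $x$ to $u$ inside $[x,u]$ and a path $(b_j)$ from $v$ to $y$ inside $[v,y]$, indexed as above and each with at most two arcs. We claim that
$$d(a_i,b_j)\le\Delta+(i+j+1)\mu.$$
Use induction on $i+j$. The case $i+j=0$ is clear, so let $i+j>0$.

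If $a_i\to b_j$, apply (2) to $a_{i-1}\to a_i\to b_j$ or to $a_i\to b_j\to b_{j-1}$, and use the induction hypothesis.

If $b_j\to a_i$, apply (2) to both $w\to b_j\to a_i$ and $b_j\to a_i\to w$. With (3) and (4), this gives
$$d(a_i,b_j)\le\Delta+(\min\{i,j\}+2)\mu\le\Delta+(i+j+1)\mu.$$
The claim follows. Since $i,j\le2$, we get $d(u,v)\le\Delta+5\mu$.

### Running time

For each $z$, give the edge $xy$ of the complete graph on $V\setminus\{z\}$ the weight $\max\{d(x,z),d(y,z)\}-d(x,y)$. Compute a maximum spanning tree in $O(n^2)$ operations. Above any threshold, the edges of this tree have the same connected components as the edges of the complete graph.

Thus $O(n^2)$ moves in total generate the ties at every tolerance. Binary search over their margins, using connected components, finds $\mu$, an inversion attaining it if $\mu>0$, and the tournament. This takes $O(n^2\log n)$ operations. Quicksort and Lemma 4 take $O(n^2)$ more. ∎

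## 4. Threats and cures

Theorem 1 will follow by rounding from the next statement.

**Proposition 6.** *Let $d$ be integer-valued and let $k\ge1$ be an integer. In time $4^k$ times a polynomial in the input size, one can either find an order of violation at most $3k$, or correctly report that no order has violation at most $k$.*

Until this proposition is proved, fix $d$ and $k$. Ties are taken at tolerance $k$. An order is *good* if its violation is at most $k$.

### Clusters

For an integer $t$, let $G_t$ be the graph on $V$ whose edges are the pairs with $d(x,y)\le t$. Its connected components are the *$t$-clusters*. All clusters together form a rooted tree under inclusion, the *single-linkage tree*. At most $n-1$ of them are not singletons.

For a nonsingleton cluster $C$, let $h(C)$ be the least $t$ for which $C$ is a $t$-cluster. We use three immediate facts:

- $C$ is connected in $G_{h(C)}$.
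- If $h(C)\le t$, then $C$ lies within a $t$-cluster.
- If $C\subsetneq D$, then $h(C)<h(D)$.

The next lemma says that an object connected to a distant pair by short steps is either on $u$'s side of $v$ or on $v$'s side of $u$, and that the ties certify one of these.

**Lemma 7.** *Suppose $d(u,v)>m+2k$, and $z$ is joined to $u$ by a path in $G_m$. Then*
$$(z,v)\sim(u,v)\qquad\text{or}\qquad(u,z)\sim(u,v).$$

*Proof.* Let $B_u$ consist of $u$ and all $w$ with $d(w,u)\le m+k$. Define $B_v$ likewise. Then $v\notin B_u$ and $u\notin B_v$.

Follow the path from $z$ until its first vertex $w$ in $B_u\cup B_v$. Each step from $a$ to $b$ on the way satisfies
$$d(a,u),\ d(a,v)>m+k\ge d(a,b)+k.$$
So $b\notin\{u,v\}$, and (1) gives $(a,v)\sim(b,v)$ and $(u,a)\sim(u,b)$.

If $w\in B_u$, then either $w=u$ or $d(u,v)>d(u,w)+k$. In both cases $(z,v)\sim(w,v)\sim(u,v)$. If $w\in B_v$, then similarly $(u,z)\sim(u,w)\sim(u,v)$. ∎

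### Threats

A *threat* is an ordered quadruple $\theta=(x,u,v,y)$ with $\{x,u\}\cap\{v,y\}=\varnothing$ such that, writing $s(\theta)=d(x,y)$,

- $d(u,v)>s(\theta)+3k$, and
- all its entries lie in one $(s(\theta)+k)$-cluster.

An order *realizes* the threat if $x\le u<v\le y$.

**Lemma 8.** *For every threat, at least one of $(u,x)$ and $(y,v)$ is a pair of distinct objects tied to $(u,v)$.*

*Proof.* Put $s=d(x,y)$ and $\ell=d(u,v)$. If $d(x,v)<\ell-k$, then $x\ne u$ and $(u,x)\sim(u,v)$ by (1).

Otherwise $d(x,v)>s+k$, so $y\ne v$ and $(x,v)\sim(y,v)$. Apply Lemma 7 with $z=x$ and $m=s+k$. It gives $(x,v)\sim(u,v)$ or $(u,x)\sim(u,v)$, and either suffices. ∎

We fix one such pair and call it the *guard* of $\theta$. When both pairs qualify, we use the following rule.

> **Smaller-side rule.** Let $D(\theta)$ be the smallest cluster containing $u$ and $v$. Let $D_u$ and $D_v$ be its children containing $u$ and $v$. The guard is $(u,x)$ if $|D_u|\le|D_v|$, and $(y,v)$ otherwise.

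The two *cures* of $\theta$ are its guard and the pair $(v,u)$. They have two properties:

- An order in which either cure holds does not realize $\theta$.
- In a good order exactly one cure holds, by Lemma 5.

A *selection* chooses one cure for every threat. Each good order thus induces a selection.

## 5. From a selection to an order

We will not need the selected cures to be globally acyclic. A condition at each cluster is enough.

A threat $\theta$ *concerns* a nonsingleton cluster $C$ if $h(C)\le s(\theta)+k$ and $C$ contains both entries of at least one cure of $\theta$. A *local selection at $C$* chooses a cure for each threat concerning $C$.

Given a local selection at $C$ and an integer $t$, let $H_t(C)$ be the digraph on $C$ with the following arcs:

- the selected cures whose two entries lie in $C$;
- both orientations of every edge of $G_t[C]$.

The local selection is *admissible* if, for every integer $t$, each strong component of $H_t(C)$ lies within a $(t+k)$-cluster. A selection is admissible if its restriction to every nonsingleton cluster is admissible.

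Admissibility can be tested in polynomial time. It suffices to test the values $t$ taken by $d$, together with $t_0=\min d-k-1$. The test at $t_0$ says that the cure arcs are acyclic, which covers all $t<\min d$. From one value of $d$ up to the next, the digraph is unchanged and the clusters only grow.

**Lemma 9.** *The selection induced by a good order is admissible.*

*Proof.* Let $\pi$ be good and let $S$ be a strong component of $H_t(C)$. Take two elements $a<b$ that are consecutive in the restriction of $\pi$ to $S$.

By strong connectivity, some arc goes from an element $y\ge b$ to an element $x\le a$. All selected cures point forward in $\pi$, so this arc comes from $G_t$. Since $\pi$ is good,
$$d(a,b)\le d(x,y)+k\le t+k.$$
Hence $S$ is connected in $G_{t+k}$. ∎

**Lemma 10.** *From any admissible selection one can compute, in polynomial time, an order of violation at most $3k$.*

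*Proof.* We construct successively finer ordered partitions $\Pi_t$ of $V$, for $t=\max d,\dots,t_0$. They satisfy two invariants:

1. Each edge of $G_t$ lies within a block of $\Pi_t$.
2. Each block of $\Pi_t$ lies within a $(t+k)$-cluster.

Start with the single block $V$. *Step $t$* obtains $\Pi_{t-1}$ from $\Pi_t$ as follows. On each nonsingleton block $W$, form the digraph whose arcs are

- the selected cures lying in $W$ of threats with $s(\theta)\ge t$;
- both orientations of every edge of $G_{t-1}[W]$.

Replace $W$ by the strong components of this digraph, in topological order.

Invariant 1 is clearly preserved. For invariant 2, let $C$ be the $(t+k)$-cluster containing $W$. Every threat used on $W$ concerns $C$, since it has a cure in $C$ and $h(C)\le t+k\le s(\theta)+k$. So the digraph on $W$ is a subgraph of $H_{t-1}(C)$. By admissibility, each new block lies within a $(t-1+k)$-cluster.

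By invariant 2, the blocks of $\Pi_{t_0}$ are singletons. Let $\sigma$ be the resulting order.

Suppose that $x\le u<v\le y$ in $\sigma$ and $d(u,v)>s+3k$, where $s=d(x,y)$. By invariant 1, $x$ and $y$ lie in one block of $\Pi_s$. This block is an interval of $\sigma$, so it also contains $u$ and $v$. By invariant 2, $\theta=(x,u,v,y)$ is a threat.

The two entries of its selected cure are together in $\Pi_s$, so they are first separated at some step $t\le s$. At that step the cure is an arc of the digraph, and the topological order respects it. So the cure holds in $\sigma$, contradicting the fact that $\sigma$ realizes $\theta$. Hence $\operatorname{viol}(\sigma)\le3k$.

Finally, suppose $t$ is not a value of $d$. Then step $t$ uses on each block the same arcs as step $t+1$, so it changes nothing. Only $O(n^2)$ steps need to be carried out, and there are at most $n^4$ threats. ∎

## 6. Each cluster has few relevant local selections

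**Lemma 11.** *For each nonsingleton cluster $C$, one can list at most $2^kn^3$ local selections at $C$, including all those induced by good orders. The time needed is $2^k$ times a polynomial in the input size.*

*Proof.* Let $\mathcal D(C)$ be the set of proper ancestors $D$ of $C$ that satisfy at least one of the following:

- $h(D)\le h(C)+k$;
- the child of $D$ containing $C$ has at most $|D|/2$ elements.

There are at most $k$ ancestors of the first kind, because $h$ is integer-valued and strictly increasing towards the root. There are at most $\log_2n$ of the second kind, because the size at least doubles at each. Thus
$$|\mathcal D(C)|\le k+\log_2n.\tag{5}$$

Let $\pi$ be good, and let $p$ and $q$ be the first and last elements of $C$ in $\pi$. We show that the local selection induced by $\pi$ can be computed from $p$, $q$, and one bit for each member of $\mathcal D(C)$. For each threat $\theta=(x,u,v,y)$ concerning $C$, we must determine whether $u<v$.

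Call $\theta$ *settled* if $(u,v)$ or $(v,u)$ is tied to a pair of the form $(p,w)$ or $(w,q)$ with $w\in C$. All pairs of these forms hold in $\pi$. So $p$ and $q$ determine the selected cure of every settled threat.

Now let $\theta$ be unsettled. Put $s=d(x,y)$ and $\ell=d(u,v)$. Since $\theta$ concerns $C$,
$$\ell>s+3k\ge h(C)+2k.\tag{6}$$

**Claim A.** *Exactly one of $u,v$ lies in $C$. The other lies before all of $C$ or after all of $C$ in $\pi$.*

Each cure contains $u$ or $v$, so at least one of them lies in $C$. If both did, then (6) and Lemma 7 would give $(p,v)\sim(u,v)$ or $(u,p)\sim(u,v)$. Either would settle $\theta$.

Write $\{u,v\}=\{a,b\}$, where $a\in C$ and $b\notin C$. Apply Lemma 7 to $(a,b)$, with $z=p$ and with $z=q$. In each case the alternative $(a,z)\sim(a,b)$ would settle $\theta$. Therefore
$$(p,b)\sim(a,b)\sim(q,b).$$
So $p$ and $q$ are on the same side of $b$, which proves the claim.

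Call $b$ the *outer point* of $\theta$. It remains to determine on which side of $C$ it lies.

**Claim B.** $D(\theta)\in\mathcal D(C)$.

Put $D=D(\theta)$. It is a proper ancestor of $C$. Since all entries of $\theta$ lie in one $(s+k)$-cluster, $h(D)\le s+k$. We may assume $h(D)>h(C)+k$, and then $h(C)<s$.

The cure $(v,u)$ does not lie in $C$, so the guard does. Write $\{x,y\}=\{a',b'\}$, where $a'=x$ if $a=u$ and $a'=y$ if $a=v$. The entries of the guard are $a$ and $a'$, so $a'\in C$.

Let $z\in\{p,q\}$ be the end of $C$ nearer to $b$ in $\pi$. If $d(z,b)<\ell-k$, then $z\ne a$ and (1) gives $(a,z)\sim(a,b)$, which would settle $\theta$. Hence $d(z,b)\ge\ell-k$.

For every $w\in C$, the pair $\{z,b\}$ is nested in $\{w,b\}$. Since $\pi$ is good,
$$d(w,b)\ge\ell-2k>s+k\qquad\text{for all }w\in C.\tag{7}$$

The cluster $C$ is connected in $G_s$. Applying (1) and (7) along a path inside $C$ gives $(a,b)\sim(a',b)$. Moreover $d(a',b')=s$, so (7) shows that $b'\ne b$ and $(a',b)\sim(b',b)$.

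Thus $(b',b)\sim(a,b)$. If $a=u$, this says $(y,v)\sim(u,v)$. If $a=v$, it says, after reversal, $(u,x)\sim(u,v)$. In either case both candidates for the guard qualified, so the guard was chosen by the smaller-side rule. Hence the child of $D$ containing $a$ has at most $|D|/2$ elements. This child contains $C$, which proves the claim.

**Claim C.** *Let $\theta_1,\theta_2$ be unsettled threats concerning $C$, with $D(\theta_1)=D(\theta_2)=D$. The tie relation determines whether their outer points lie on the same side of $C$.*

Let $a_i\in C$ and $b_i\notin C$ be the points from Claim A. All four lie in $D$, and
$$d(a_i,b_i)>s(\theta_i)+3k\ge h(D)+2k.$$
If $(a_1,b_2)\sim(a_1,b_1)$ or $(a_2,b_1)\sim(a_2,b_2)$, then $b_1$ and $b_2$ lie on the same side of $C$.

Otherwise, two applications of Lemma 7 inside $D$ give
$$(a_1,b_1)\sim(b_2,b_1)\qquad\text{and}\qquad(a_2,b_2)\sim(b_1,b_2).$$
Exactly one of the two right-hand pairs holds in $\pi$. So $b_1$ and $b_2$ lie on opposite sides of $C$. This proves the claim.

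**The list.** Try every ordered pair $(p,q)$ of distinct elements of $C$. Compute the cures of the settled threats, and group the unsettled threats by $D(\theta)$. Discard $(p,q)$ if a settled threat receives contradictory answers. Also discard it if some unsettled threat does not have exactly one of $u,v$ in $C$, or has $D(\theta)\notin\mathcal D(C)$.

In each group, try both sides of $C$ for the outer point of one fixed representative. Assign sides to the rest of the group by the test in Claim C. Each combination of choices gives one local selection.

By Claims A–C, the list includes the local selection of every good order. By (5), its length is at most $n^2\cdot2^{k+\log_2n}=2^kn^3$. ∎

## 7. Proof of the main theorem

*Proof of Proposition 6.* Compute the lists of Lemma 11 and delete the inadmissible entries.

Process the nonsingleton clusters from the leaves upward. Retain an entry at $C$ if each nonsingleton child $C'$ has a retained entry that agrees with it on all threats concerning both $C$ and $C'$. Comparing all pairs of entries takes $4^k$ times polynomial time.

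If a good order exists, then all its local selections are retained, by Lemmas 9 and 11. So if nothing is retained at the root, we may report that no good order exists.

Otherwise, descend from the root and choose one retained entry at each nonsingleton cluster, so that parents and children agree.

Consider a threat $\theta$, and let $E$ be the $(s(\theta)+k)$-cluster containing it. The clusters it concerns are exactly the subclusters of $E$ that contain one of its cures. They include $E$ and form a connected subtree. Hence all chosen entries that assign a cure to $\theta$ assign the same one.

The entries therefore combine into an admissible selection. Lemma 10 gives an order of violation at most $3k$. ∎

*Proof of Theorem 1.* If $\delta^*=0$, Theorem 2 detects this and gives an exact solution. Otherwise $\delta^*$ is one of the $O(n^4)$ positive differences between values of $d$.

Put $k=\lceil1/\varepsilon\rceil$. For each such difference $\delta$, run Proposition 6 on
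$$d_\delta(x,y)=\left\lceil k\,d(x,y)/\delta\right\rceil.$$
Among all orders returned, keep one of least violation with respect to $d$.

Consider the run with $\delta=\delta^*$. The inequality $d(u,v)\le d(x,y)+\delta$ implies $d_\delta(u,v)\le d_\delta(x,y)+k$. So an optimal order for $d$ is good for $d_\delta$, and this run returns an order $\sigma$.

Whenever $\{u,v\}$ is nested in $\{x,y\}$ in $\sigma$,
$$\frac{k\,d(u,v)}{\delta}\le d_\delta(u,v)\le d_\delta(x,y)+3k<\frac{k\,d(x,y)}{\delta}+3k+1.$$
Hence $\operatorname{viol}(\sigma)\le(3+1/k)\delta^*\le(3+\varepsilon)\delta^*$. Lemma 4 completes the proof. ∎

In particular, suppose $d$ arises from an unknown Robinsonian $R_0$ by arbitrary errors of size at most $\eta$. Without knowing $\eta$, the algorithm returns a Robinsonian $R$ with $\|R-R_0\|_\infty\le(4+\varepsilon)\eta$.

## 8. Hardness: proof of Theorem 3

We use two published results.

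- A graph is a unit interval graph if and only if its vertices have an order in which every pair nested in an edge is an edge [10].
- The *unit interval sandwich problem* is NP-complete [6]. Given edge sets $E_1\subseteq E_2$ on $V$, it asks for a unit interval graph $(V,E)$ with $E_1\subseteq E\subseteq E_2$.

Given an instance of the sandwich problem, put $d=2$ on $E_1$, $d=3$ on $E_2\setminus E_1$, and $d=4$ on all other pairs. This is a metric.

Every order has violation $0$, $1$ or $2$. The violation is at most $1$ exactly when every pair nested in an edge of $E_1$ belongs to $E_2$.

A sandwich graph supplies such an order. Conversely, given such an order, the pairs nested in edges of $E_1$ form a unit interval graph between $E_1$ and $E_2$.

By Lemma 4, $\operatorname{OPT}(d)\le\frac12$ if a sandwich graph exists, and $\operatorname{OPT}(d)=1$ otherwise. Any approximation with factor below 2 distinguishes these cases. ∎
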